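\documentclass[prl,twocolumn,showpacs,amsmath,amssymb]{revtex4}
\usepackage{bm}

\begin{document}

\title{Young-Laplace equilibrium and continuum of surface tensions\\ of self-trapped laser beams}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the Young-Laplace law $p=\theta/R$ governs all high-power flat-top solitons of the
($2+1$) dimensional cubic-quintic Schr\"odinger equation that have a simply connected core at rest,
and we determine all the tensions $\theta$ that can occur. No radial symmetry, constant phase or
minimal energy is assumed. Such a beam necessarily becomes a disc, whose rim carries a uniform
tension not smaller than the value $\sigma$ of the fundamental soliton. Conversely, for every
$\theta\ge\sigma$ we construct exact stationary beams, one for each sufficiently large power, whose
tension tends to $\theta$. The surface tensions of light droplets in a single homogeneous medium
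therefore fill the half-line $[\sigma,\infty)$.
\end{abstract}

\pacs{42.65.Tg, 42.65.Jx, 03.75.Lm}

\maketitle

%---------------- INTRODUCTION --------------------

{\em Introduction.-}
Self-trapping in media with competing nonlinearities has been studied for half a century
\cite{piekara}, mostly through the {\em cubic-quintic} (CQ) nonlinear Schr\"odinger equation. Its
high-power solitons have a flat top and resemble liquid drops \cite{michinel}. Novoa, Michinel and
Tommasini \cite{novoa} made this picture quantitative. They computed the pressure and the surface
tension of the fundamental soliton and found, by approximate analysis and simulation, that these obey
the Young-Laplace (Y-L) law. The corresponding asymptotics of the positive radial solution was proved
by Lewin and Rota Nodari \cite{lewin}, and the law has recently been used to interpret soliton
coalescence \cite{alotaibi}. In this description the limiting tension is a constant of the medium.

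Much less is known when the phase of the field is free to vary. For a real field with two wells,
stationary interfaces carry integer multiples of the basic tension \cite{hutchinson}. For planar
vector fields with finitely many wells, Bethuel \cite{bethuel} showed that the tension is given by the
potential energy. He also pointed out that, for suitable potentials, straight periodic interfaces
yield infinitely many densities (see also \cite{blo}). Periodic vortex chains are known in the
defocusing cubic medium \cite{aftalion}. None of these results covers self-bound beams in a CQ medium,
whose bright states form a circle. Here we will extend the Y-L law to complex flat-top solitons of
arbitrary shape and find the complete set of its admissible tensions. The law of Ref.~\cite{novoa}
turns out to be the lower endpoint of a continuum, which is realized by solitons that, to our
knowledge, are new.

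%-----------THERMODYNAMIC MODEL--------------

{\em Thermodynamic model.-}
The paraxial envelope obeys
\begin{equation}
i\partial_z\Psi+\tfrac12\nabla_\perp^2\Psi+\gamma|\Psi|^2\Psi-\delta|\Psi|^4\Psi=0,
\end{equation}
with $\gamma,\delta>0$. Let $\mu_\infty=-3\gamma^2/(16\delta)$. We write
$\Psi=(3\gamma/4\delta)^{1/2}\psi\,e^{-i\mu z}$ and measure transverse lengths in units of
$|2\mu_\infty|^{-1/2}$. This gives
\begin{equation}
\label{stat}
\nabla^2\psi=[f'(\rho)-\lambda]\psi,\qquad f(\rho)=\rho(1-\rho)^2,
\end{equation}
where $\rho=|\psi|^2$ and $\lambda=1-\mu/\mu_\infty$. By a soliton we mean any nonzero solution in
$H^1(\mathbb R^2;\mathbb C)$ with $0<\lambda<1$. We define
\begin{equation}
K=\!\int|\nabla\psi|^2,\quad U=\!\int f,\quad N=\!\int\rho\equiv\pi R^2,
\end{equation}
and $E=(K+U)/2$, so that the grand potential is $\Omega=E-\lambda N/2$. Below, $c$ and $C$ denote
positive constants independent of $R$.

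By Eq.~\eqref{stat}, the stress tensor
\begin{equation}
T_{ij}={\rm Re}(\partial_i\psi^*\partial_j\psi)
+\tfrac12\delta_{ij}\left(\lambda\rho-f-|\nabla\psi|^2\right)
\end{equation}
is divergence free, and its trace is $\lambda\rho-f$. Every $H^1$ solution, for any real $\lambda$,
therefore satisfies the Pohozaev identities
\begin{equation}
\label{poh}
\int_{|x|<r}(\lambda\rho-f)=r\oint_{|x|=r}T_{rr}\,dl,\qquad \lambda N=U.
\end{equation}
The uniform liquid has density $a>1$, with $f'(a)=\lambda$, and stress $T=pI$. Explicitly,
\begin{equation}
\lambda=(a-1)(3a-1),\qquad p=a^2(a-1).
\end{equation}
This $p$ is the central pressure of Ref.~\cite{novoa}, and $p/\lambda\to1/2$ as $\lambda\to0$.

Solitons are smooth and decay exponentially. Since
$\frac12\nabla^2\rho=|\nabla\psi|^2+[f'(\rho)-\lambda]\rho$, the maximum principle gives $\rho\le a$,
and elliptic estimates then bound each derivative of $\psi$ uniformly. If $\lambda\le1/4$, we have
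$\nabla^2\rho\ge\rho$ in any region where $|\psi|\le1/4$. There $\psi$ and $\nabla\psi$ decay
exponentially with the distance to the boundary of the region, a property that we call {\em dark decay}.

At $\lambda=0$, liquid and vacuum are joined by the flat front $Q(x)=(1+e^{2x})^{-1/2}$, whose tension is
\begin{equation}
\sigma=\int Q'^2dx=\int f(Q^2)\,dx=\frac14 .
\end{equation}
In the original units $\sigma=9\gamma^2/(32\sqrt6\,\delta^{3/2})$. The fundamental solitons satisfy
$pR\to\sigma$ \cite{novoa,lewin}. The tension quoted in Ref.~\cite{novoa} is half of $\sigma$, and is
compensated there by a factor of two in the Y-L equation.

%---------- LIMITATIONS ------------------

{\em Limitations of the radial description.-}
The relation $pR\to\sigma$ rests on replacing the rim by $Q$, which is not justified for a general
complex field. We will make no hypothesis on the structure of the rim. Let $D$ be the interior of a
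Jordan curve of zero area, not necessarily smooth. Solitons with $R\to\infty$ and $\lambda\to0$ will
be called a {\em flat-top family} of shape $D$ if:

(i) $\rho\to1$ and $(|\nabla\psi|^2+f)/\lambda\to0$, uniformly for $y=x/R$ in compact subsets of $D$;

(ii) $\psi\to0$ uniformly for $y$ outside any neighborhood of $\overline D$.

Condition (i) says that the core is liquid at rest. The fundamental solitons form such a family, by
Ref.~\cite{lewin} and the estimate \eqref{decay} below. We will prove the following two statements.

(A) {\em For every flat-top family, $D$ is a disc of unit radius and, in the sense of distributions,}
\begin{equation}
\label{YL}
T(Ry)/p\ \longrightarrow\ 1_D\,I-\bm\tau\otimes\bm\tau\;\delta_{\partial D},
\end{equation}
{\em where $\bm\tau$ is the unit tangent and $\delta_{\partial D}$ is the arclength measure. Moreover,
$\liminf pR\ge\sigma$.}

(B) {\em For every $\theta\in[\sigma,\infty)$ there is a flat-top family, containing a soliton of each
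sufficiently large power, such that $pR\to\theta$.}

Equation \eqref{YL} is the local Y-L law: the surface stress is purely tangential, and has the same
value $\theta=pR$ all along the rim.

%--------- EQUILIBRIUM ------------------

{\em Equilibrium and minimal tension.-}
We first show that a soliton cannot be too narrow. Put $\kappa=4(a-1)$, so that $p=a^2\kappa\sigma$,
and let $h(A)=[f'(A^2)-\lambda]A$. The profile $W(x)=[a/(1+e^{2ax})]^{1/2}$ obeys $W'=-W(a-W^2)$, and
hence $W''+\kappa W'=h(W)$. We claim that, for fixed $\varepsilon\in(0,1/4)$ and small $\lambda$, no
soliton has $|\psi|\le1/4$ outside a disc of radius $(1-4\varepsilon)/\kappa$.

Suppose that one does, and center that disc at the origin. We use barriers of the Fife-McLeod type
\cite{fife}, $Z_b=W(r-b)+\lambda^2$ with $b\le b_0=(1-2\varepsilon)/\kappa$. For $r>0$,
\begin{multline}
\label{barrier}
\nabla^2Z_b-h(Z_b)=(r^{-1}-\kappa)W'\\-[h(W+\lambda^2)-h(W)]<0.
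\end{multline}
Indeed, when $W$ lies in a small fixed neighborhood of $0$ or $\sqrt a$, the bracket is at least
$\lambda^2/2$. The first term is nonpositive for $r\le1/\kappa$ and exponentially small in $1/\lambda$
for larger $r$. For the remaining values of $W$ we have $|r-b|\le C$ and $W'\le-c$. The first term is
then below $-c\varepsilon\kappa$, while the bracket is $O(\lambda^2)$.

We have $|\psi|<Z_{b_0}$ everywhere, because $Z_{b_0}>\sqrt a$ for $r\le(1-3\varepsilon)/\kappa$, and
dark decay gives $|\psi|<\lambda^2$ for larger $r$. Now decrease $b$. A first contact cannot occur at
infinity, nor at the origin, where $Z_b$ has a conical peak. Elsewhere it is excluded by
Eq.~\eqref{barrier} and $\nabla^2|\psi|\ge h(|\psi|)$. Letting $b\to-\infty$ gives
$|\psi|\le\lambda^2$, so that $\psi=0$ by dark decay. This proves the claim.

For a flat-top family the claim gives $\lambda\ge c/R$. By dark decay, $T/p$ is then exponentially
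small outside any neighborhood of $\overline D$. Also $\rho(Ry)\to1_D$ in $L^1$, so $D$ has area $\pi$.
By Eq.~\eqref{poh}, $f(Ry)/p$ has bounded integral. Along a subsequence it thus converges to a measure
$\nu$, which by (i) is supported on $\partial D$.

We now use the Airy stress function (see \cite{smyrnelis} for its use in elliptic systems). Fourier
transformation shows that a localized, symmetric, divergence-free planar tensor equals
$I\nabla^2V-\nabla\nabla V$, where $V$ is the logarithmic potential of its trace. The limit of $T(Ry)/p$
has the same form, with
\begin{equation}
\nabla^2V=2\cdot1_D-\nu .
\end{equation}
Being the potential of a compactly supported measure of total mass zero, $V$ belongs to
$W^{1,1}_{\rm loc}$ and vanishes at infinity. Outside $\overline D$ the limit stress is zero, so $V$ is
affine there and hence vanishes. In $D$ the limit stress is $I$, so $V$ equals a polynomial
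$q=(|y-y_0|^2-\beta)/2$.

Thus $V=q\,1_D$ almost everywhere. On each of the connected sets $\{q>0\}$ and $\{q<0\}$, the function
$1_D=V/q$ is in $W^{1,1}_{\rm loc}$, and must therefore be constant. Since $D$ is a Jordan domain of
area $\pi$, it is the disc $\{q<0\}$, and $\beta=1$. Differentiating $V=q\,1_D$ gives Eq.~\eqref{YL},
independently of the subsequence. Applying the claim to discs slightly larger than $RD$ gives
$\liminf\kappa R\ge1$. This completes the proof of (A).

A tension above $\sigma$ has an energy cost. Suppose that $pR\to\theta$, so that
$U/(2\pi R)\to\theta$ by Eq.~\eqref{poh}. Integrating $|\nabla\psi|\sqrt f$ along rays gives the usual
Modica-Mortola bound $\sqrt{KU}\ge2\pi R[\sigma-o(1)]$. Therefore
\begin{equation}
\liminf\frac{E}{2\pi R}\ge\sigma+\frac{(\theta-\sigma)^2}{2\theta}.
\end{equation}
In particular, $\theta=\sigma$ for every flat-top family whose energy is minimal to leading order. The
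rest of this paper is devoted to the proof of (B).

%--------- WALLS ------------------

{\em Periodic walls.-}
Consider fields $w(t,s)$ on the plane with the twisted periodicity
\begin{equation}
\label{twist}
w(t,s+\pi)=w^*(t,s).
\end{equation}
They live on a cylinder, and we write $\langle\cdot\rangle$ for the average over $0\le s\le2\pi$. Since
$\langle w\rangle$ is real, the only constants with $f=0$ are $0$ and $\pm1$. Moreover,
\begin{equation}
\label{poinc}
\langle|\partial_sw|^2\rangle\ge\langle({\rm Im}\,w)^2\rangle .
\end{equation}
We will repeatedly use the following consequence: on a circle where
$\langle|\partial_sw|^2+f\rangle$ is small, $w$ is close to $0$, $1$ or $-1$ in $H^1$, and hence uniformly.

Define ${\cal K}=\int\langle|\nabla w|^2\rangle dt$, ${\cal U}=\int\langle f(|w|^2)\rangle dt$, and
\begin{equation}
{\cal E}_L=\tfrac12({\cal K}+L^2{\cal U}),\qquad g(L)=\inf{\cal E}_L(w).
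\end{equation}
The infimum is taken over {\em transitions}, meaning fields equal to $1$ for large negative $t$ and to
$-1$ for large positive $t$. By density, they can be taken smooth. The physical period will be $2\pi L$.

As an infimum of affine functions, $g$ is concave in $L^2$. It is therefore continuous, and
differentiable outside a countable set. We will show that, where the derivative exists,
\begin{equation}
\label{gprime}
0<g'(L)\le C L^{-1}\ln L\qquad(L\ge2).
\end{equation}

For the upper bound, let $\zeta(t)$ be a smooth bump supported in $[-1,1]$ with $\zeta(0)=1$. Put
$Z=-t+i\zeta(t)\sin s$ and $w=Z/\max(|Z|,1/L)$. This transition is a row of alternating vortices. The
two zeros of $Z$ in each period are nondegenerate, so ${\cal K}\le C\ln L$ and ${\cal U}\le C/L^2$.
Concavity then gives $g'\le2g/L\le CL^{-1}\ln L$.

For the lower bound, we show that transitions with bounded ${\cal K}$ have ${\cal U}$ bounded away from
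zero. Suppose instead that ${\cal U}\to0$ along a sequence. In each interval $[2m,2m+1]$, with $m$
integer, select a circle on which $\langle|\partial_sw|^2\rangle\le3{\cal K}$ and
$\langle f\rangle\le3{\cal U}$. On it, $|w|$ is uniformly close either to $0$ or to $1$. In the first
case we give the circle the label $0$. In the second, the phase obeys
$\vartheta(s+\pi)+\vartheta(s)=2\pi l$ for an integer $l$, and we give it the label $(-1)^l$. Labels
are stable under uniform convergence.

The label must change between two consecutive selected circles. Map the cylinder between them onto
$0\le t\le1$ and take a weak $H^1$ limit, with uniformly convergent boundary values. The modulus of the
limit is an $H^1$ function with values in $\{0,1\}$, so it is constant. If it is $0$, both labels
vanish. If it is $1$, the limit has an $H^1_{\rm loc}$ phase on the strip \cite{zheng}. Then
$\vartheta(t,s+\pi)+\vartheta(t,s)$ is constant, and again the labels agree. This is a contradiction.

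Consequently, for each $L$ there is $u_0>0$ such that
\begin{equation}
\label{u0}
{\cal U}(w)\ge u_0\quad\text{if}\quad{\cal E}_L(w)\le g(L)+1.
\end{equation}
Testing with near-minimizers gives $g(L')\le g(L)-u_0(L^2-L'^2)/2$ for $L'<L$, and Eq.~\eqref{gprime}
follows.

%--------- TENSION OF THE WALLS ------------------

{\em Energy and tension of the walls.-}
By a {\em wall} we mean a solution of $\nabla^2w=L^2f'(|w|^2)w$ that obeys Eq.~\eqref{twist} and tends
exponentially in $C^1$ to constants in $\{0,\pm1\}$ as $t\to\pm\infty$. Fix an integer $k\ge1$ and put
\begin{equation}
e(L)=\sigma L+k\,g(L).
\end{equation}
We claim that, for all $L$ outside a countable set, $e'(L)$ exists and every finite collection of
walls satisfies
\begin{equation}
\label{sard}
\sum_i{\cal E}_L(w_i)=e(L)\ \Longrightarrow\ L\sum_i{\cal U}(w_i)=e'(L).
\end{equation}
This will allow us to obtain the tension from the energy without classifying the walls. Differentiating
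a critical level in a parameter is an idea of Struwe \cite{struwe}, but here we need an equality.

We use the \L ojasiewicz-Simon inequality (\cite{feehan}, Theorem 1). It states that, if a real analytic
function $F$ on a Hilbert space has a Fredholm Hessian at a critical point $w$, then
$|F(\tilde w)-F(w)|^\alpha\le C\|F'(\tilde w)\|$ for $\tilde w$ near $w$, with some $\alpha\in[1/2,1)$.

Walls with given limits lie in an affine space modeled on the $H^1$ fields obeying Eq.~\eqref{twist}.
On that space ${\cal E}_L$ is a continuous polynomial. The density of its second variation is
$|\nabla v|^2+L^2|v|^2$ at the constant $0$, and $|\nabla v|^2+4L^2({\rm Re}\,v)^2$ at $\pm1$. Both
are coercive after averaging in $s$, by Eq.~\eqref{poinc}. The Hessian at a wall is thus a compact
perturbation of a coercive operator, and the inequality applies.

Suppose that \eqref{sard} fails at uncountably many differentiability points of $e$, and choose an
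offending collection at each of them. Uncountably many of these collections share the number of walls
and their limits. The tuples $(L,w_1,\dots,w_m)$ then form an uncountable subset of a separable metric
space. One of them is therefore a limit of others, $(L_j,w^j_1,\dots,w^j_m)$, with $L_j\ne L$.

Since $w_i^j$ is critical for ${\cal E}_{L_j}$, we have $\|{\cal E}_L'(w_i^j)\|=O(|L_j-L|)$. Because
$\alpha<1$, it follows that ${\cal E}_L(w_i^j)-{\cal E}_L(w_i)=o(|L_j-L|)$. Hence
\begin{equation}
e(L_j)-e(L)=\frac{L_j^2-L^2}{2}\sum_i{\cal U}(w_i^j)+o(|L_j-L|).
\end{equation}
Dividing by $L_j-L$ shows that the limiting collection satisfies \eqref{sard}. This contradiction
proves the claim.

%--------- CONFINEMENT ------------------

{\em Confinement of symmetric beams.-}
Fix $k\ge1$ and a nonexceptional $L\ge2$. For large $R$, let $n$ be the integer part of $R/L$. Let
$X_R$ be the set of $H^1$ fields of power $\pi R^2$ such that, in polar coordinates,
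\begin{equation}
\label{sym}
\psi(r,\varphi+\pi/n)=\psi^*(r,\varphi).
\end{equation}
By symmetric criticality \cite{palais}, critical points of $E$ on $X_R$ solve Eq.~\eqref{stat}, with
$\lambda$ as Lagrange multiplier. In the variables $t=n\ln(r/R)$ and $s=n\varphi$, the field obeys
Eq.~\eqref{twist}, and
\begin{equation}
\label{conf}
\frac{E}{2\pi n}=\frac12\int\Big\langle|\partial_t\psi|^2+|\partial_s\psi|^2
+\frac{r^2}{n^2}f\Big\rangle dt .
\end{equation}
We only need fields with $E\le C_0R$, where $C_0=2\pi[e(L)+1]/L$. For all of them there is an $M\ge2$,
independent of $R$, such that
\begin{equation}
\label{tight}
\int_{r>MR}\rho\le CR .
\end{equation}

By density, it suffices to check this for smooth fields of compact support. The coarea formula and
$\int|\nabla\psi|\sqrt f\le E$ provide a regular level $A\in[1/4,1/2]$ of $|\psi|$ of length at most
$CR$. Each component of $\{|\psi|>A\}$ then has diameter at most $CR$. If $M$ is large, a component
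reaching $r>MR$ cannot be invariant under a nontrivial rotation about the origin. It therefore has $n$
distinct rotated copies, and its perimeter is at most $CR/n\le C$. By the isoperimetric inequality,
the total area of all such components is $O(R)$. Since $\rho\le Cf+2\cdot1_{\{|\psi|>A\}}$,
Eq.~\eqref{tight} follows.

We also need an inequality valid for every $H^1$ field. Apply the Sobolev inequality
$\|\Phi\|_2\le C\|\nabla\Phi\|_1$ to $\Phi=\int_0^{|\psi|}A|1-A^2|\,dA$. It bounds the area of
$\{|\psi|>1/2\}$ by $CKU$, so that
\begin{equation}
\label{sob}
N\le CU(1+K).
\end{equation}

These two estimates give the Palais-Smale condition on $X_R$ below $C_0R$, for large $R$. A
Palais-Smale sequence $\psi_j$ is bounded in $H^1$ and has bounded multipliers. A subsequence thus
converges weakly to a solution $\psi$ of Eq.~\eqref{stat} for some real $\lambda$. By
Eq.~\eqref{tight}, $N(\psi)\ge\pi R^2-CR$, and Eq.~\eqref{poh} gives $0<\lambda\le C/R$.

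Suppose that $\psi_j-\psi$ does not tend to zero in $L^4$. By Lions' lemma \cite{lions}, translates of
$\psi_j$ by vectors tending to infinity then have a nonzero weak limit, which solves the same equation.
By symmetry, $n$ copies of this limit recede from one another, so it has $K\le2C_0R/n\le C$.
Equations \eqref{poh} and \eqref{sob} give $\lambda\ge c$, which is impossible for large $R$. Hence
$\psi_j\to\psi$ in $L^4$, and in $L^6$ by interpolation. Since $1-\lambda>0$, the equation yields
strong convergence in $H^1$.

%--------- CONSTRUCTION ------------------

{\em Droplets of prescribed power.-}
We will now obtain solitons in $X_R$ such that
\begin{equation}
\label{level}
E/(2\pi n)\to e(L)\qquad(R\to\infty).
\end{equation}
The trial fields are droplets containing $k$ concentric transitions. They are folded so that
transitions can annihilate without extra energy, as in scalar min-max constructions \cite{gaspar}.

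For small $\varepsilon>0$, take a smooth transition $w$ with ${\cal E}_L(w)\le g(L)+\varepsilon$, which
is constant for $t\le-t_0$ and for $t\ge t_0$. For $b$ in the simplex
$\Sigma=\{1/2\le b_1\le\dots\le b_k\le2\}$, let $S_b(y)=(-1)^{\#\{i:\,b_i<y\}}$. Let $d_b(t)$ start
from $-t_0$ at $t=-\infty$ and move with unit speed towards $-t_0S_b(r/R)$, resting whenever it
reaches that value. It makes at most $k$ monotone runs. Each run starts at some $r=b_iR$ and lasts at
most $2t_0$. We set
\begin{equation}
\psi_b=Q(r-R)\,\Theta_b,\qquad\Theta_b=w(d_b(t),s).
\end{equation}
This field obeys Eq.~\eqref{sym}, depends continuously on $b$ in $H^1$, and has power $\pi R^2+O(R)$.
A dilation by a factor $1+O(1/R)$ brings it into $X_R$ and changes $E$ by $O(1)$. We keep the name
$\psi_b$ for the result.

The energy is estimated with the factorization of Lassoued and Mironescu \cite{lassoued}. For
$0\le q\le1$ and $v\ge0$,
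\begin{multline}
f(qv)-f(q)-qf'(q)(v-1)\\=q^2(v-1)^2(qv+2q-2)\le qf(v).
\end{multline}
Take $q=Q^2$ and $v=|\Theta_b|^2$, and integrate the cross term of $|\nabla\psi_b|^2$ by parts, using
$\nabla^2Q=f'(Q^2)Q+Q'/r$. The term $Q'/r$ contributes $O(1)$, and we get
\begin{equation}
E(\psi_b)\le2\pi\sigma R+\tfrac12\!\int\! Q^2\big[|\nabla\Theta_b|^2+f(|\Theta_b|^2)\big]+O(1).
\end{equation}

By Eq.~\eqref{conf}, a run starting at $b_iR$ contributes at most ${\cal E}_{b_iL}(w)+o(1)$ to
$E/(2\pi n)$. If $b_i\ge1+R^{-1/2}$, it contributes only $o(1)$, owing to the factor $Q^2$. Hence
\begin{equation}
\label{upper}
\max_{\Sigma}E(\psi_b)/(2\pi n)\le e(L)+k\varepsilon+o(1).
\end{equation}
On $\partial\Sigma$ this bound improves by at least $c_1=3L^2u_0/8$, by Eq.~\eqref{u0}. Indeed, if
$b_i=b_{i+1}$ two runs disappear. If $b_k=2$ the last run is negligible, and if $b_1=1/2$ the potential
energy of the first run is divided by four. We take $k\varepsilon<\min(c_1,1)$.

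Consider all continuous maps $\Sigma\to X_R$ that agree with $\psi_b$ on $\partial\Sigma$, and let
$E_R$ be the infimum of their maximal energies. To bound $E_R$ from below, fix a small $\xi>0$. Choose
continuous functions $\chi_j\ge0$ that are positive precisely on disjoint open intervals
$I_1<\dots<I_k$ in $(1-\xi,1)$. Let $m(r)$ be the fraction of the power of $\psi$ inside radius $r$, and
define the continuous functionals
\begin{equation}
F_j(\psi)=\frac1N\int\rho\;{\rm Re}\,\psi\;\chi_j(m(r)).
\end{equation}
As $R\to\infty$, uniformly on $\Sigma$,
\begin{equation}
F_j(\psi_b)\to\int_0^1S_b(\sqrt m)\,\chi_j(m)\,dm .
\end{equation}
These $k$ limits vanish together only when $b_j^2$ is the median of $\chi_j$ for every $j$. That point
is interior to $\Sigma$, and the Jacobian there is diagonal and nonsingular. The Brouwer degree is
therefore $\pm1$. For large $R$, every admissible map thus passes through a field with
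$F_1=\dots=F_k=0$.

Take such a field, with $E\le C_0R$. We call a circle of radius $r\in[R/2,MR]$ {\em calm} if
$\langle|\partial_s\psi|^2+f\rangle\le R^{-1/2}$. On calm circles, $\psi$ is within $o(1)$ of $0$, $1$
or $-1$. The other radii in that range have measure $O(R^{1/2})$. Together with the region $r>MR$, they
contribute $o(R^2)$ to $\int(\rho+|\psi|^3)$. This follows from Eq.~\eqref{tight} and the bounds
$\rho\le2+f$ and $|\psi|^3\le C(\rho+f)$.

The power inside radius $r$ is at most $\pi r^2+(\pi r^2U)^{1/2}$, so each annulus $\{m(r)\in I_j\}$
lies in $r\ge(1-\xi)R$. If it contained no calm circle close to $-1$, we would have
$F_j\ge\int\chi_j\,dm-o(1)>0$. The same argument applies with the signs reversed. Each of these $k$
disjoint annuli therefore contains calm circles of both signs.

The field between two such circles can be completed to a transition, up to an overall sign, by linear
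interpolation at cost $o(1)$. By Eq.~\eqref{conf}, it contributes at least $g((1-\xi)L)-o(1)$ to
$E/(2\pi n)$. Beyond the outermost of these circles, $|\psi|$ falls from nearly $1$ to $0$ along almost
every ray. This contributes at least $(1-\xi)\sigma L-o(1)$. Adding these terms and letting $\xi\to0$,
we obtain
\begin{equation}
\liminf E_R/(2\pi n)\ge e(L).
\end{equation}

Thus $E_R$ exceeds the energies on $\partial\Sigma$ for large $R$. By the minimax principle
\cite{willem}, a min-max level that lies above the boundary values and satisfies the Palais-Smale
condition is critical. Using Eq.~\eqref{upper} and letting $\varepsilon\to0$ slowly with $R$, we obtain
critical points satisfying Eq.~\eqref{level}. They are solitons, since $0<\lambda=U/N\le C/R$.

%--------- RIM ------------------

{\em Structure of the rim.-}
These solitons need not be close to the trial fields, so their shape must be derived from the equation.
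Fix a small $\eta>0$. We call a radius {\em dark} if $|\psi|\le\eta$ on the whole circle, {\em bright}
if $\psi$ stays within $\eta$ of $\sqrt a$ or of $-\sqrt a$ on it, and {\em rough} otherwise.

For $r\le MR$ the period $2\pi r/n$ is bounded, and so is $\nabla\psi$. Around a rough radius in
$[R/2,MR]$ we therefore have $\langle|\partial_s\psi|^2+f\rangle\ge c$ on an interval of fixed length,
which costs an energy $cR$. Hence these rough radii are covered by a bounded number of unit intervals.

On an interval of bright radii with $r\le MR$, write $\psi=\psi_0+v$ with $\psi_0=\pm\sqrt a$. Since
$2af''(a)\ge4$, Eqs.~\eqref{stat} and \eqref{poinc} give, for small $\eta$,
\begin{multline}
\tfrac12\nabla^2\langle|v|^2\rangle\ge\frac{n^2}{r^2}\langle({\rm Im}\,v)^2\rangle
+4\langle({\rm Re}\,v)^2\rangle\\-C\eta\langle|v|^2\rangle\ge c\langle|v|^2\rangle .
\end{multline}
So $\langle|v|^2\rangle$ decays exponentially with the distance $d$ to the ends of the interval. The
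bounded period and the derivative bounds turn this into the pointwise estimate
\begin{equation}
\label{decay}
|\psi-\psi_0|+|\nabla\psi|\le Ce^{-cd}.
\end{equation}
The same estimate holds in a bright disc, and in dark regions with $\psi_0=0$.

We now identify the core. Fix $\varepsilon\in(0,1/2)$. The disc $r<(1-\varepsilon)R$ holds a power of
at most $a(1-\varepsilon)^2N$. Outside it, the rough radii, the dark radii and the region $r>MR$ hold
only $O(R)$. So $[(1-\varepsilon)R,MR]$ contains a bright interval of length at least $cR$. At its
midpoint $r_*$, we have $T=pI$ up to an exponentially small error. From Eq.~\eqref{poh} and the identity
$2p-\lambda\rho+f=(\rho-a)^2(\rho+2a-2)$, we get
\begin{equation}
\int_{r<r_*}(\rho-a)^2(\rho+2a-2)\to0 .
\end{equation}

The integrand is nonnegative, $\rho$ is uniformly Lipschitz, and $\rho-a\to0$ on the boundary. Hence
$\rho-a\to0$ uniformly in this disc. The phase $\vartheta$ is then single valued there and obeys
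$\nabla\cdot(\rho\nabla\vartheta)=0$. By the maximum principle it is nearly constant, as it is on the
boundary. All radii below $(1-\varepsilon)R$ are therefore bright.

Since $\varepsilon$ is arbitrary, the power in $r>R$ is $o(R^2)$. It follows that
$[R,(1+\varepsilon)R]$ contains a dark interval of length at least $cR$. At its midpoint $r^*$,
Eq.~\eqref{poh} gives
\begin{equation}
\int_{r>r^*}f=\lambda\int_{r>r^*}\rho+o(1)=o(R).
\end{equation}
A point with $|\psi|=\eta$ in $r>r^*$ would produce, by symmetry, $n$ disjoint discs of fixed size on
which $f\ge c$. This is impossible, so all radii above $(1+\varepsilon)R$ are dark. By
Eq.~\eqref{decay} and $f(a)=O(\lambda^2)$, our solitons form a flat-top family. Here we also use
$\lambda\ge c/R$, which follows from the barrier argument.

It remains to compute the tension. Along a subsequence, the rough radii form finitely many clusters of
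bounded width. They are centered at radii $r_i$ whose mutual distances diverge, with $r_i/R\to1$. By
the derivative bounds and Eq.~\eqref{decay}, a further subsequence of $\psi(r_ie^{t/n},s/n)$ converges
locally in $C^2$ to a wall $w_i$. The same estimate allows us to use dominated convergence, because the
bright plateaus contribute only $O(\lambda^2R^2)=O(1)$ to $U$. We find
\begin{equation}
\frac{E}{2\pi n}\to\sum_i{\cal E}_L(w_i),\qquad
\frac{U}{2\pi R}\to L\sum_i{\cal U}(w_i).
\end{equation}
The first limit is $e(L)$ by Eq.~\eqref{level}, so the second is $e'(L)$ by \eqref{sard}, whatever the
subsequence. Since $U/(2\pi R)=\lambda R/2$, we arrive at the Y-L law
\begin{equation}
\label{result}
pR\ \longrightarrow\ \theta=\sigma+k\,g'(L).
\end{equation}

%--------- CONTINUUM ------------------

{\em Continuum of surface tensions.-}
Equation \eqref{result} holds for all $k\ge1$ and all $L\ge2$ outside one countable set. By
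Eq.~\eqref{gprime}, the step $g'(L)$ is positive and can be made arbitrarily small. The tensions
\eqref{result} are therefore dense in $[\sigma,\infty)$.

Given any $\theta\ge\sigma$, choose such tensions $\theta_j\to\theta$. Choose increasing radii
$R_j\to\infty$ so that, for $R\ge R_j$, the $j$th family satisfies $|pR-\theta_j|\le1/j$ and
\begin{equation}
|\psi-\psi_0|+|\nabla\psi|\le e^{-\sqrt R}\quad\text{for}\quad|r-R|\ge R/j .
\end{equation}
Here $\psi_0=\pm\sqrt a$ inside and $\psi_0=0$ outside. Using the $j$th family for $R_j\le R<R_{j+1}$
gives a flat-top family with $pR\to\theta$. This completes the proof of (B).

The phase of the light is essential for this effect. A real wall obeys Modica's inequality
$|\nabla w|^2\le L^2f$, which holds for bounded entire scalar solutions with a nonnegative potential
\cite{modica}. Its conserved quantity $\langle|\partial_tw|^2-|\partial_sw|^2-L^2f\rangle$ vanishes,
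and together these facts force $\partial_sw=0$. A nonconstant real wall is thus a flat front, with
$L{\cal U}=\sigma$. Whenever $\theta/\sigma$ in Eq.~\eqref{result} is not an integer, the solitons are
therefore not real for large $R$, and by Eq.~\eqref{sym} they are not radial either.

Finally, Eq.~\eqref{result} has a simple mechanical meaning. The energy per unit length of the rim is
$\epsilon=\sigma+kg(L)/L$, and
\begin{equation}
\theta=\epsilon+L\,d\epsilon/dL .
\end{equation}
This is Shuttleworth's relation between the stress and the energy of a solid surface
\cite{shuttleworth}. Stretching the rim at fixed $n$ changes the period of its modulation, as it would
change a lattice spacing.

%--------- CONCLUSIONS ------------------

{\em Conclusions.-}
We have proved that flat-top CQ solitons with a simply connected core at rest become circular at high
power and satisfy the Y-L law locally, with a uniform tension. We have also shown that the set of
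finite limiting tensions is exactly $[\sigma,\infty)$, the value for the fundamental soliton being its
sharp lower bound. The medium and the power of a light droplet therefore fix its radius but not its
pressure. Our results concern stationary beams, and do not address dripping. The new solitons are
min-max critical points, and we have not determined their stability under propagation or the precise
arrangement of vortices in their rim.

\begin{thebibliography}{99}

\bibitem{piekara} A. H. Piekara, J. S. Moore, and M. S. Feld, Phys. Rev. A {\bf 9}, 1403 (1974).

\bibitem{michinel} H. Michinel {\em et al.}, Phys. Rev. E {\bf 65}, 066604 (2002).

\bibitem{novoa} D. Novoa, H. Michinel, and D. Tommasini, Phys. Rev. Lett. {\bf 103}, 023903 (2009);
arXiv:0903.4275.

\bibitem{lewin} M. Lewin and S. Rota Nodari, Calc. Var. Partial Differ. Equ. {\bf 59}, 197 (2020);
arXiv:2006.02809.

\bibitem{alotaibi} M. O. D. Alotaibi, Y. O. A. Abughnheim, L. Al Sakkaf, and U. Al Khawaja,
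arXiv:2602.07762.

\bibitem{hutchinson} J. E. Hutchinson and Y. Tonegawa, Calc. Var. Partial Differ. Equ. {\bf 10}, 49 (2000).

\bibitem{bethuel} F. Bethuel, {\em Asymptotics for two-dimensional vectorial Allen-Cahn systems},
arXiv:2003.10189.

\bibitem{blo} F. Bethuel, D. Liu, and R. Oliver-Bonafoux, {\em Pseudo-profiles for vectorial Allen-Cahn
systems}, arXiv:2611.17611.

\bibitem{aftalion} A. Aftalion and E. Sandier, Nonlinear Anal. {\bf 228}, 113184 (2023).

\bibitem{fife} P. C. Fife and J. B. McLeod, Arch. Ration. Mech. Anal. {\bf 65}, 335 (1977).

\bibitem{smyrnelis} P. Smyrnelis, Proc. R. Soc. Edinburgh A {\bf 145}, 1313 (2015).

\bibitem{zheng} F. Bethuel and X. Zheng, J. Funct. Anal. {\bf 80}, 60 (1988).

\bibitem{struwe} M. Struwe, Acta Math. {\bf 160}, 19 (1988).

\bibitem{feehan} P. M. N. Feehan and M. Maridakis, J. Reine Angew. Math. {\bf 765}, 35 (2020);
arXiv:1510.03817. The inequality originates in the work of S. \L ojasiewicz and in L. Simon,
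Ann. Math. {\bf 118}, 525 (1983).

\bibitem{palais} R. S. Palais, Commun. Math. Phys. {\bf 69}, 19 (1979).

\bibitem{lions} P.-L. Lions, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire {\bf 1}, 223 (1984).

\bibitem{gaspar} P. Gaspar and M. A. M. Guaraco, Calc. Var. Partial Differ. Equ. {\bf 57}, 101 (2018).

\bibitem{lassoued} L. Lassoued and P. Mironescu, J. Anal. Math. {\bf 77}, 1 (1999).

\bibitem{willem} M. Willem, {\em Minimax Theorems} (Birkh\"auser, Boston, 1996).

\bibitem{modica} L. Modica, Commun. Pure Appl. Math. {\bf 38}, 679 (1985).

\bibitem{shuttleworth} R. Shuttleworth, Proc. Phys. Soc. A {\bf 63}, 444 (1950).

\end{thebibliography}

\end{document}
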